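\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fr}{\mathfrak r}
\newcommand{\tO}{\widetilde O}
\newcommand{\one}{\mathbf 1}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bc}{\mathbf c}
\newcommand{\sL}{\mathsf L}
\newcommand{\sP}{\mathsf P}
\newcommand{\sh}{\mathsf h}
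\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{The sharp localization--delocalization threshold for a random block matrix model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $D$ independent $N\times N$ complex Wigner matrices on a cycle, with neighbors coupled by a deterministic matrix $A$ of small operator norm. Let $\theta_k=\|A\|_{\HS}(\fr(k)/N)^{1/3}$, where $\fr(k)$ is the rank of the $k$-th eigenvalue counted from the nearer edge. Fan, Stone, Yang and Yin proved that the $k$-th eigenvector is delocalized for $\theta_k\ge N^{\e}$ and localized for $\theta_k\le N^{-\e}$. We close this gap under the same hypotheses. For every sequence of indices $k$, the eigenvector is delocalized if and only if $\theta_k\to\infty$, and it is localized if and only if $\theta_k\to0$. For $1\lesssim\theta_k\le N^{\e_0}$, its block masses fluctuate on exactly the scale $(\theta_k+\theta_k^3/\fr(k))^{-1}$, and all their rescaled limit laws are absolutely continuous. The proof rests on a description of the microscopic law of the resolvent as an explicit weight times a polynomial of bounded degree.
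\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Anderson \cite{And} discovered that disorder can confine a quantum particle. Locating the boundary between confinement and transport has been a guiding problem ever since, and random matrices with a spatial structure are among the few models where both phases can be analyzed. For one-dimensional band matrices, delocalization was proved down to the predicted exponent in \cite{YY,ER}, and localization on the predicted scale in \cite{Dro}. For the block Anderson model with Gaussian blocks and scalar hopping, the works \cite{PSSS,TYY,Yin} determine the bulk localization length up to a small power of the block size. These results leave out a neighborhood of the transition, because the estimates behind them lose a diverging factor.

We study the model of Stone, Yang and Yin \cite{SYY}, in which a fixed number $D$ of Wigner matrices interact through a general deterministic matrix $A$. They showed that bulk eigenvectors are delocalized for $\|A\|_{\HS}\ge N^\e$ and localized for $\|A\|_{\HS}\le N^{-\e}$. They left the critical case open, reporting simulations in which all blocks carry substantial but unequal masses. Fan, Stone, Yang and Yin \cite{FSYY} extended both statements to the whole spectrum and found mobility edges, again with a margin $N^{\pm\e}$.

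Critical windows have been reached in some Gaussian models. Tschersich and Efetov \cite{TE} treated two coupled systems by nonrigorous supersymmetry. Disertori and Fyodorov \cite{DF} computed the law of the block masses of two coupled Ginibre matrices at the origin. The result closest in form to ours is due to Ghosal and Remy \cite{GR}. For Gaussian block band matrices with a growing number of blocks, they prove delocalization at each bulk index with no margin, and they construct the critical limit. Their model has random couplings and exact unitary invariance. Here the coupling is deterministic, the entries are general, and the index may approach the edge.

\subsection{Overview of the main results}

Let $\lambda_1\ge\dots\ge\lambda_{DN}$ be the eigenvalues of the model, with orthonormal eigenvectors $\bv_1,\dots,\bv_{DN}$. Let $E_a$ be the projection onto the $a$-th block. Put $\fr(k)=k\wedge(DN+1-k)$ and
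\begin{equation}\label{eq:theta}
\bw_k=\big(\|E_a\bv_k\|^2\big)_{a=1}^D,\qquad
\theta_k=\|A\|_{\HS}\Big(\frac{\fr(k)}N\Big)^{1/3},\qquad
\Theta_k=\theta_k+\frac{\theta_k^3}{\fr(k)} .
\end{equation}
There are three regimes.
\begin{itemize}
\item \textbf{Delocalized phase.} If $\theta_k\to\infty$, however slowly, every block mass tends to $1/D$.
\item \textbf{Critical window.} If $\theta_k\sim1$, every limit law of $\bw_k$ has a density on the simplex. Thus every block carries a positive mass and no two masses are equal, as the simulations in \cite{SYY} suggested.
\item \textbf{Localized phase.} If $\theta_k\to0$, however slowly, the largest block mass tends to $1$.
\end{itemize}
In particular, for $1\ll\|A\|_{\HS}\ll N^{1/3}$ the crossover at the mobility edges occupies exactly the indices with $\fr(k)\sim N\|A\|_{\HS}^{-3}$. We also show that the masses deviate from $1/D$ by an amount of exact order $\Theta_k^{-1}$ when $1\lesssim\theta_k\le N^{\e_0}$. This is $\theta_k^{-1}$ in the bulk, but $\theta_1^{-3}$ for the top eigenvector; compare the anomalous thermalization rates studied in \cite{EHR}.

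The range $\theta_k\ge N^{\e_0}$ is covered by \cite{FSYY}, and we quote that theorem. We do not prove that the critical limit law is unique, and we do not revisit the eigenvalue statistics.

\subsection*{Organization of the remaining text}
Section \ref{sec:main} contains the theorems and the results we quote. Section \ref{sec:key} states the key proposition and draws its first consequences. Sections \ref{sec:deloc} and \ref{sec:loc} prove the theorems, and Section \ref{sec:proof} proves the key proposition. Auxiliary estimates are in Appendix \ref{app}.

\subsection*{Notations}
Constants $c,C>0$ do not depend on $N$, and $a\sim b$ means $ca\le b\le Ca$. An event holds with high probability (w.h.p.) if its complement has probability $O(N^{-C})$ for every $C$. We write $X\prec Y$ if $|X|\le N^\e Y$ w.h.p.\ for every $\e>0$. We set $\langle x\rangle=1+|x|$ and $\one=(1,\dots,1)\in\R^D$. The letters $a,b$ index blocks, $\psi_a$ and $B_{ab}$ denote blocks of a vector and of a matrix, and $\zeta\in\C^D$ is identified with $\sum_a\zeta_aE_a$.

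\section{Main results}\label{sec:main}

\subsection{The model and main results}

Our hypotheses are those of \cite[Assumption 1]{FSYY}.

\begin{assumption}\label{assm}
Fix $D\ge2$ and $\delta_A>0$, and let $H_\Lambda=H+\Lambda$. The matrix $H$ is block diagonal, with $D$ i.i.d.\ Hermitian blocks of size $N$. Within a block, the entries on and above the diagonal are independent and centered, with variance $1/N$ and $\E|H_{ij}|^n\le C_nN^{-n/2}$ for all $n$. The diagonal entries have a common law. So do the entries above the diagonal, and these satisfy $\E H_{ij}^2=0$. The nonzero blocks of $\Lambda$ are $\Lambda_{a,a+1}=A$ and $\Lambda_{a+1,a}=A^*$, with indices modulo $D$; for $D=2$ we take $\Lambda_{12}=A$ and $\Lambda_{21}=A^*$. The matrix $A$ is deterministic and $\|A\|\le N^{-\delta_A}$.
\end{assumption}

Throughout, $k=k_N$ is an arbitrary deterministic sequence of indices. We call $\bv_k$ \emph{delocalized} if $\bw_k\to D^{-1}\one$ in probability, and \emph{localized} if $\max_a\bw_k(a)\to1$ in probability.

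\begin{theorem}[Sharp threshold]\label{thm:main}
Under Assumption \ref{assm}, $\bv_k$ is delocalized if and only if $\theta_k\to\infty$, and $\bv_k$ is localized if and only if $\theta_k\to0$.
\end{theorem}

\begin{theorem}[Delocalized regime and critical window]\label{thm:deloc}
Under Assumption \ref{assm}, there is $\e_0=\e_0(D,\delta_A)>0$ with the following property. If $c\le\theta_k\le N^{\e_0}$ for a constant $c>0$, then the sequence $\Theta_k(\bw_k-D^{-1}\one)$ is tight. Each of its subsequential limit laws is absolutely continuous with respect to Lebesgue measure on the hyperplane $\one^\perp$.
\end{theorem}

\begin{theorem}[Localized regime]\label{thm:loc}
Under Assumption \ref{assm}, if $\theta_k\to0$, then $\bv_k$ is localized.
\end{theorem}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
By \cite[Theorem 2.1]{FSYY}, if $\theta_k\ge N^{\e_0}$, then $\P(\max_a|\bw_k(a)-D^{-1}|\ge N^{-c})\le N^{-c}$ for some $c>0$. Together with Theorem \ref{thm:deloc}, this gives delocalization whenever $\theta_k\to\infty$. Theorem \ref{thm:loc} gives localization whenever $\theta_k\to0$. Along a subsequence with $\theta_k\sim1$ we have $\Theta_k\sim1$, so the limit laws of $\bw_k$ have no atoms and neither property holds. The two properties exclude each other, so the converse statements follow by passing to subsequences.
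\end{proof}

\subsection{Local law of Green's function}

Let $G(z)=(H_\Lambda-z)^{-1}$. For $\im z>0$, define $m(z)$ and $M(z)$ by
\[
M=(\Lambda-z-m)^{-1},\qquad m=(DN)^{-1}\tr M,\qquad\im m>0 .
\]
Then $N^{-1}\tr E_aM=m$ for every $a$. The function $m$ is the Stieltjes transform of a probability density supported on an interval $[E^-,E^+]$, and it extends continuously to $\R$. Let $\gamma_j$ be the point above which this density has mass $(j-\frac12)/(DN)$, and let $m_{\rm sc}$ be the Stieltjes transform of the semicircle law.

\begin{lemma}[{\cite[Lemma 2.9]{SYY}, \cite[Lemmas 2.9 and A.1]{FSYY}}]\label{lem:local}
Under Assumption \ref{assm}, we have $E^\pm=\pm2+O(\|A\|)$, $|m(z)-m_{\rm sc}(z)|\le C\|A\|^{1/2}$ for bounded $z$, and $\im m(E+\ii y)\sim(\min_\pm|E-E^\pm|+y)^{1/2}$ for $y\le1$ and $\operatorname{dist}(E,[E^-,E^+])\le y$. For every $\e>0$, uniformly in bounded $z$ with $\im z\ge N^{-1+\e}$ and in deterministic unit vectors $\bu,\bv$,
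\[
\bu^*(G-M)\bv\prec(N\im z)^{-1/2},\qquad N^{-1}\tr E_aG-m\prec(N\im z)^{-1}.
\]
Moreover, $|\lambda_j-\gamma_j|\prec N^{-2/3}\fr(j)^{-1/3}$. These estimates do not require identically distributed entries.
\end{lemma}

\subsection{Preliminaries}

Replacing $H_\Lambda$ by $-H_\Lambda$, we may assume $\fr(k)=k$. Put $\fc=\min(\delta_A/2,1/10)$. Choose $\tau>0$ small in terms of $\fc$ and $D$, and then $\e_*>0$ small in terms of $\tau$. Set
\[
t=N^{-\tau},\qquad\eta_*=N^{-\e_*},\qquad\e_0=\e_*/4 .
\]
From now on $\theta_k\le N^{\e_0}$, so that $\Theta_k\le\eta_*^{-1}$. We write $\tO(y)$ for $O(t^{-C}y)$, where the exponent $C$ depends only on $D$. By the choice of $\tau$, each term $\tO(N^{-\fc/10})$ below is bounded by a negative power of $N$.

We first add a Gaussian component. Form $H^0$ by multiplying the independent entries of $H$ by i.i.d.\ variables equal to $(1-t)^{-3/2}$ with probability $(1-t)^3$, and to $0$ otherwise. Let $W$ be an independent block diagonal matrix with independent GUE blocks of entry variance $t/N$. The \emph{Gaussian divisible model} is
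\begin{equation}\label{eq:div}
K+W,\qquad K=\sqrt{1-t}\,H^0+\Lambda .
\end{equation}
It satisfies Assumption \ref{assm}. The entries of its random part have the same moments as those of $H$ up to order three, and the fourth moments differ by $O(tN^{-2})$.

For either model, put $y_*=\eta_*^4N^{-2/3}k^{-1/3}$ and define $q\in\R^D$ by
\begin{equation}\label{eq:q}
q_a=\sum_j\frac{y_*^2\|E_a\bv_j\|^2}{(\lambda_j-\lambda_k)^2+y_*^2},\qquad\text{so that}\qquad 0\le q_a-\bw_k(a)\le\sum_bq_b-1 .
\end{equation}

\begin{lemma}\label{lem:comp}
Suppose that $f:\R^D\to\R$ and its derivatives up to order five are $O(\eta_*^{-5})$. Then the values of $\E f(q)$ for $H_\Lambda$ and for \eqref{eq:div} differ by $o(1)$.
\end{lemma}

The proof is in Appendix \ref{app:comp}. \emph{Except where Lemma \ref{lem:comp} is invoked, $\lambda_j$, $\bv_j$ and $G$ refer from now on to the model \eqref{eq:div}.}

To an energy $\lambda\in\R$ we attach the local parameters
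\[
\rho=\big((E^+-\lambda)_++N^{-2/3}\big)^{1/2},\quad\Delta=\frac1{N\rho},\quad\ell=N\rho^3\ge1,\quad\theta=\rho\|A\|_{\HS},\quad\Theta=\theta+\frac{\theta^3}{\ell},
\]
the unfolded coordinate $x(\lambda)=N\int_\lambda^{E^+}\rho(E)\dd E$, and $u=\max(-x,0)$. Thus $\ell=1+\frac32\max(x,0)$. We use $x$ and $\lambda$ interchangeably. If $d=|x(\lambda')-x(\lambda)|$ and $d'=|\lambda'-\lambda|/\Delta(\lambda)$, then
\begin{equation}\label{eq:unfold}
d/2\le d'\le2d\quad\text{for }d\le2,\qquad d'\ge cd^{2/3}\quad\text{for }d\ge1 .
\end{equation}
The second bound holds because $\rho(E)\le\rho(\lambda)+|E-\lambda|^{1/2}$. Write $x_j=x(\lambda_j)$ and $n(x)=\#\{j:|x_j-x|\le1\}$. By Lemma \ref{lem:local},
\begin{equation}\label{eq:rigid}
\sup_xn(x)\prec1,\qquad|x_j-x(\gamma_j)|\prec1,\qquad x(\gamma_j)\sim j\qquad(2j\le DN+1).
\end{equation}
We call $\lambda$ \emph{admissible} if $-t^{-1/4}\le x\le x(\gamma_k)+t^{-1/4}$. Admissible energies satisfy $\lambda\ge-1$ and $\theta\le t^{-1}$.

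\subsection{Proof ideas}

We apply $G(z)$, with $\im z$ at most the level spacing, to an independent Gaussian vector $g$. Given $\psi=G(z)g$, the matrix $W$ can be resampled along the $D$ vectors $\psi_a$. This changes $W$ by a matrix of bounded rank, which has two consequences. First, eigenvalue indices move by a bounded amount, so we can work at a fixed index. Second, the determinant in the density of $\psi$ becomes a polynomial of bounded degree. The law of the block masses of $\psi$ is then an explicit weight times an unknown polynomial.

We never compute this polynomial. A polynomial of bounded degree can neither offset an exponential weight nor concentrate on a small set, and this gives Theorem \ref{thm:deloc}. For small $\theta$ the weight is flat. The log-convexity of monomials then shows that two blocks are seldom resonant at the same energy, which gives Theorem \ref{thm:loc}.

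The law of $\psi$ plays the part of the order parameter function in the supersymmetric literature \cite{Mir}, and the explicit weight comes from a bosonic integral of the kind studied in \cite{SZ}. Our starting formula is a regularized relative of the Kac--Rice formula used in \cite{DF}. The change of variables \eqref{eq:beta} is that of Sabot, Tarr\`es and Zeng \cite{STZ}.

\section{The block masses of a resolvent vector}\label{sec:key}

\subsection{The key proposition}

Let $\lambda$ be admissible and $t^{1/4}\le\eta\le1$. Let $g\in\C^{DN}$ be an independent standard complex Gaussian vector, and write $\P_g,\E_g$ for integration over $g$ alone. Define
\[
\psi=G(\lambda+\ii\eta\Delta)g,\qquad p_a=\Delta^2\|\psi_a\|^2,\qquad r=\sum_ap_a,\qquad s=\eta^2r,\qquad\hat p=p/r .
\]
Let $\sL\ge0$ be $\theta^2$ times the graph Laplacian of the cycle (a single edge if $D=2$). For $p\in(0,\infty)^D$ put $\sP=\diag(p)$ and
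\begin{equation}\label{eq:beta}
\beta_a=\frac{1-(\sL p)_a}{p_a},\qquad\sh=\sL+\diag(\beta).
\end{equation}
If $\sL_p$ is the Laplacian with edge weights $\theta^2p_ap_b$, then
\begin{equation}\label{eq:ids}
\sh p=\one,\qquad\sh\one=\beta,\qquad\sP\sh\sP=\sP+\sL_p,\qquad\sum_a\beta_a=\sum_a\frac1{p_a}+\theta^2\sum_{\text{edges }ab}\frac{(p_a-p_b)^2}{p_ap_b}.
\end{equation}
Hence $\sh>0$. By the matrix-tree theorem, $\det\sh$ is a Laurent polynomial in $p$ with nonnegative coefficients. With $\lambda_0=\lambda\wedge E^+$, $\nu=\im m(\lambda_0)/\rho$ and $\kappa=\nu^2-u$, define
\begin{equation}\label{eq:Phi}
\Phi=\kappa\sum_a\beta_a+\frac{\Psi(\beta)}{\ell^2},\qquad\Psi(\beta)=\frac1{12}\sum_a\beta_a^3+\frac14\beta^\top\sL\beta .
\end{equation}

\begin{definition}
For an integer $d\ge0$, let $\cR_d$ be the span of the monomials $\prod_ap_a^{e_a}$ with $e_a\in\frac12\mathbb Z$ and $\sum_ae_a\in\{-d,-d-1,\dots\}$, and put $\cR=\cR_0$. The exponents and $d$ are always bounded uniformly in $N,\lambda,\eta$, while the coefficients are unrestricted. A measure on $\Omega=[t,t^{-1}]^D$ is of \emph{polynomial type} if its density with respect to $\prod_a\mathrm dp_a/p_a$ is within a factor $2$ of
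\begin{equation}\label{eq:type}
Q(p)\,(\det\sh)^{-d-1/2}e^{-\Phi-s}
\end{equation}
for some $Q\in\cR_d$ that is nonnegative on $\Omega$.
\end{definition}

Two spectra are \emph{$j$-close} if their counting functions differ by at most $j$ everywhere.

\begin{proposition}\label{prop:key}
Let $\cE$ and $\cE'$ be closed sets of spectra such that $\cE'$ contains every spectrum that is $2D$-close to an element of $\cE$. Regard them as events for the spectrum of \eqref{eq:div}. For large $N$, there is a measure $\mu$ of polynomial type such that, for every Borel set $B$,
\[
\P(\cE,\,p\in B)-N^{-10}\le\mu(B)\le\P(\cE',\,p\in B).
\]
\end{proposition}

The proof is in Section \ref{sec:proof}. We will use repeatedly that all norms on a finite-dimensional space are equivalent. In particular, a polynomial $Q$ of bounded degree satisfies $|Q|\le CR^C\operatorname{avg}_{\mathcal B}|Q|$ on the $R$-fold dilate of any box $\mathcal B$, for $R\ge1$. Put
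\[
\xi=(1+\Theta)(\hat p-D^{-1}\one),\qquad U=\sum_a\beta_a+|\xi|^2 .
\]

\begin{lemma}\label{lem:tail}
Let $\mu$ be of polynomial type, with total mass at most $1$, and let $L\ge1$.
\begin{enumerate}[(a)]
\item If $u\le L$, then $\mu(s+U\ge y)\le Ce^{-y/C}\mu(s\ge1)$ for $y\ge0$, with $C=C(L,\eta)$.
\item If $u\le L$ and $\theta\ge1/L$, then on $\{s\ge1\}$ the density of $\mu$ in the variables $(s,\xi)$ is at most $Ce^{-(s+U)/C}\mu(s\ge1)$, with $C=C(L)$.
\item If $\eta=1$, then $\mu(r\ge y)\le Ce^{-(y+u^{3/2})/C}$ for $y\ge1/5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the coordinates $\eta\sqrt{p_1}$ and $(1+\Theta)(\sqrt{p_a/p_1}-1)$, $a\ge2$. After multiplication by a monomial in the $\sqrt{p_a}$, the function $Q$ is a polynomial in these coordinates. The set
\begin{equation}\label{eq:box}
\mathcal B=\Big\{1\le\eta^2p_1\le2,\ \ \max_a\big|\sqrt{p_a/p_1}-1\big|\le\tfrac12(1+\Theta)^{-1}\Big\}\subset\Omega\cap\{s\ge1\}
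\end{equation}
is a fixed box, whose volume in $(s,\xi)$ is of order one.

Let $\Gamma=s+s^{-1}+|\xi|+\max_a\hat p_a^{-1}$. Then $Q(p)\le C\Gamma^C\operatorname{avg}_{\mathcal B}Q$. Each monomial changes by a factor at most $C\Gamma^C$ between $p$ and a point of $\mathcal B$, hence so does $\det\sh$. Also $\prod_a\mathrm dp_a/p_a$ is a constant multiple of $(s\prod_a\hat p_a)^{-1}\mathrm ds\dd\xi$. By Lemma \ref{lem:pot}(i) and (ii), the density of $\mu$ in $(s,\xi)$ is therefore at most
\[
C_L\Gamma^Ce^{-s-cU}\mu(s\ge1).
\]
By \eqref{eq:ids}, $1/p_a\le U$. Thus $\Gamma\le C_\eta(1+s+U)^2$, and (a) follows because $U\ge|\xi|^2$. If $\theta\ge1/L$, then \eqref{eq:ids} also gives $p_a/p_b\le2+L^2U$ along each edge. Thus $\Gamma\le C_L(s+U)^D$ for $s\ge1$, which proves (b).

For $u\le25D^2$, part (c) follows from (a). For larger $u$, repeat the comparison with the box of Lemma \ref{lem:pot}(iii). On $\{r\ge1/5\}$ it bounds the density by $C(u+r+U)^Ce^{-r-c(U+u^{3/2})}$.
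\end{proof}

\subsection{The spectrum near $\lambda_k$}

The bounds \eqref{eq:rigid} lose a factor $N^\e$, and we need substitutes that do not. Let $S(x)=\sum_j\langle x_j-x\rangle^{-7/6}$ and
\[
\cE_n(x)=\big\{x_{k-n}-1\le x\le x_{k+n}+1,\ \ S(x)\le n\big\},
\]
with $x_j=-\infty$ for $j\le0$ and $x_j=\infty$ for $j>DN$. The function $\langle\cdot\rangle^{-7/6}$ has total variation $2$, so Proposition \ref{prop:key} applies to the pair $\cE_n(x),\cE_{n+4D}(x)$.

\begin{lemma}\label{lem:mass}
For $n\ge1$, we have $\int\P(\cE_n(x),\,s\ge1)\dd x\le Cn^{13}\eta$.
\end{lemma}

\begin{proof}
Let $d(x)=\min_j|x_j-x|$. By the spectral decomposition and \eqref{eq:unfold},
\[
\E_gs=\sum_j\frac{\eta^2\Delta^2}{(\lambda_j-\lambda)^2+\eta^2\Delta^2}\le CS(x)\langle d(x)/\eta\rangle^{-1/6}.
\]
Since $s$ is a nonnegative Gaussian quadratic form, $\P_g(s\ge1)\le\E_gs^{12}\le Cn^{12}\langle d(x)/\eta\rangle^{-2}$ on $\cE_n(x)$. For a fixed spectrum, only $O(n)$ eigenvalues can be nearest to a point $x$ where $\cE_n(x)$ holds. Indeed, there are $2n+1$ indices with $|j-k|\le n$, and the bound on $S$ allows $O(n)$ more near each end of the interval. Each contributes $O(n^{12}\eta)$ to the integral.
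\end{proof}

Let $\mathcal J_L$ be the set of admissible $x$ with $u\le L$ and $k/L\le\ell\le Lk$. On this set, $\theta\sim\theta_k$ and $\Theta\sim\Theta_k$, with constants depending on $L$. Let $\cG_L$ be the event that every $x$ with $|x-x_k|\le1$ belongs to $\mathcal J_L$ and satisfies $\cE_L(x)$.

\begin{lemma}\label{lem:good}
We have $\lim_{L\to\infty}\liminf_{N\to\infty}\P(\cG_L)=1$.
\end{lemma}

\begin{proof}
We take $\eta=1$ in this proof.

\emph{Step 1: the position of $x_k$.} Apply Proposition \ref{prop:key} with no restriction on the spectrum. If $n(x)\ge n$, then $5r$ dominates a sum of $n$ independent standard exponential variables, so $\P_g(r\ge n/5)\ge c$. Lemma \ref{lem:tail}(c) gives, for admissible $x$,
\begin{equation}\label{eq:first}
\E\,n(x)\le Ce^{-u^{3/2}/C}+N^{-8}.
\end{equation}
With \eqref{eq:rigid} and Markov's inequality, this shows that $\P(x_1\le-L)+\P(\ell(\lambda_k)\le k/L)\le C/L+o(1)$.

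We claim that $x_k/k$ is also bounded above in probability. For $k\ge t^{-1/10}$ this follows from \eqref{eq:rigid}. For smaller $k$, let $\mathcal X=\{x_k\ge4Lk\}$ and $J=[Lk,2Lk]$. Since $\E_gr\le C\sum_j\langle x_j-x\rangle^{-4/3}$,
\[
\frac1{|J|}\int_J\E[r;\mathcal X]\dd x\le\frac CL+C\,\E\sum_{x_j\ge4Lk}x_j^{-4/3}\le CL^{-1/3}+o(1).
\]
Here we used \eqref{eq:first} for $x_j\le t^{-1/4}/2$ and \eqref{eq:rigid} beyond. As $U\ge1/r$, Lemma \ref{lem:tail}(a) gives $\P(r\le\delta)\le Ce^{-1/(C\delta)}+o(1)$ for $x\in J$. Hence $\P(\mathcal X)\le Ce^{-1/(C\delta)}+C\delta^{-1}L^{-1/3}+o(1)$ for each $\delta>0$, and the claim follows.

\emph{Step 2: no crowding.} It remains to show that $T=\max_xn(x)\langle x-x_k\rangle^{-1/10}$ is tight, since $S(x)\le CT$ for $|x-x_k|\le1$. By Step 1 we may work on the event $x_1\ge-L$. Let $x_*$ be a maximizer and $n=n(x_*)\ge T\ge1$. Then
\[
\langle x_*-x_k\rangle\le n^{10},\qquad n(x)\le n\langle x-x_*\rangle^{1/10}\quad\text{for all }x .
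\]
For $|x-x_*|\le1$, it follows that $\cE_{Cn^{11}}(x)$ holds and that $\P_g(r\ge cn)\ge c$. These points satisfy $u\le L+2$, and w.h.p.\ they are admissible by \eqref{eq:rigid}. Up to an event of probability $O(N^{-8})$, the probability that $n(x_*)=n$ is therefore at most
\[
C\int\P\big(\cE_{Cn^{11}}(x),\,r\ge cn\big)\dd x\le C_Ln^Ce^{-n/C_L}+N^{-8}.
\]
The integral runs over admissible $x\ge-L-2$, and we used Proposition \ref{prop:key}, Lemma \ref{lem:tail}(a) and Lemma \ref{lem:mass}. Summing over $n\le DN$ proves tightness.
\end{proof}

We record how these facts will be combined. Suppose that, for each $x\in\mathcal J_L$, a set $B_x$ satisfies $\mu(B_x)\le\delta\mu(s\ge1)$ for all $\mu$ of polynomial type. Then Proposition \ref{prop:key} and Lemma \ref{lem:mass} give
\begin{equation}\label{eq:master}
\E\Big[\mathbf 1_{\cG_L}\int_{|x-x_k|\le1}\P_g(p\in B_x)\dd x\Big]\le C_L\delta\eta+N^{-8}.
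\end{equation}

\section{Delocalized phase and critical window}\label{sec:deloc}

In this section $c\le\theta_k\le N^{\e_0}$. We first show that $\lambda_k$ is isolated.

\begin{lemma}\label{lem:gap}
With probability $1-o(1)$, we have $|x_j-x_k|\ge\eta_*^2$ for all $j\ne k$.
\end{lemma}

\begin{proof}
Take $\eta=\eta_*$, fix $L,L_1$ and $y\ge2$, and let $x\in\mathcal J_L$. Consider a ray $\{r\hat p:r\ge\eta^{-2}\}$ that meets $\{U\le L_1\}$. By \eqref{eq:ids}, the entries of $\hat p$ are bounded below by a constant depending on $L$ and $L_1$. Along the ray, $\beta$ varies by $O(\eta^2)$, so $\Phi$ varies by $O(\eta^2\theta^4)=o(1)$. By \eqref{eq:ids} and the matrix-tree theorem, $r\det\sh$ varies by a factor $1+O(\eta^2)$.

Since $Q\in\cR_d$, the function $r^dQ(r\hat p)$ is a polynomial in $1/s$. On $s\ge1$ it is bounded by a constant times its average over $1\le s\le2$. The remaining factor in \eqref{eq:type} is proportional to $(1+o(1))s^{1/2}e^{-s}$, and the reference measure on the ray is $\mathrm ds/s$. Using Lemma \ref{lem:tail}(b) on the other rays, we get for large $N$
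\[
\mu(s\ge y)\le C_L\big(y^{-1/2}e^{-y}+e^{-L_1/C_L}\big)\mu(s\ge1).
\]

Suppose now that $|x_j-x_k|<\eta_*^2$ for some $j\ne k$. For $|x-x_k|\le\eta y^{-1/2}$, we have
\[
s\ge\frac{|\bv_k^*g|^2+|\bv_j^*g|^2}{1+16/y},\qquad\text{hence}\qquad\P_g(s\ge y)\ge cye^{-y}.
\]
By \eqref{eq:master}, the probability that this occurs on $\cG_L$ is at most $C_L(y^{-1}+e^{y-L_1/C_L})+o(1)$. Let $N$, $L_1$, $y$ and $L$ tend to infinity, in this order.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:deloc}]
Take $\eta=\eta_*^4$, and work on $\cG_L$ and on the event of Lemma \ref{lem:gap}. For $|x-x_k|\le\eta/2$, expand $\eta\Delta\psi$ in eigenvectors. The $k$-th term has squared norm at least $|\bv_k^*g|^2/2$. By \eqref{eq:unfold} and \eqref{eq:rigid}, the sum of the other terms has norm $\prec\eta_*^2$. On the event $|\bv_k^*g|\ge2$, which has $\P_g$-probability $e^{-4}$, we thus have $s\ge1$ and $\Theta_k|\hat p-\bw_k|\prec\eta_*$.

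Let $B\subset\one^\perp$ be a Borel set, and let $B^\delta$ be its $\delta$-neighborhood for a fixed $\delta>0$. Apply \eqref{eq:master} and Lemma \ref{lem:tail}(b) to the sets $\{s\ge1,\ \Theta_k(\hat p-D^{-1}\one)\in B^\delta\}$. Since $1+\Theta\sim\Theta_k$ on $\mathcal J_L$,
\[
\P\big(\cG_L,\ \Theta_k(\bw_k-D^{-1}\one)\in B\big)\le C_L\int_{B^\delta}e^{-|\xi|^2/C_L}\dd\xi+o(1).
\]
With Lemma \ref{lem:good}, this proves tightness. Applied to small open neighborhoods of a compact null set, it shows that no limit law charges such a set. This proves the theorem for the model \eqref{eq:div}.

On the same events $\sum_aq_a-1\prec\eta_*^4$, so $\Theta_k(\sum_aq_a-1)\to0$ in probability. By Lemma \ref{lem:comp}, this also holds for $H_\Lambda$, and $\Theta_k(q-D^{-1}\one)$ has the same limit laws in both models. By \eqref{eq:q}, we may replace $q$ by $\bw_k$ in each of them.
\end{proof}

\section{Localized phase}\label{sec:loc}

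In this section $\theta_k\to0$. We fix two blocks $a\ne b$, and $\eta\in(0,\frac12)$ does not depend on $N$.

\begin{lemma}\label{lem:two}
For $N$ large in terms of $L$ and $\eta$, every measure of polynomial type at a point $x\in\mathcal J_L$ satisfies
\[
\mu(p_a\wedge p_b\ge\eta^{-1})\le C_L(\log\eta)^2\,\mu(s\ge1).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:tail}(a), there is $L_1=L_1(L,\eta)\ge2\eta^{-2}$ such that the complement of $[L_1^{-1},L_1]^D$ has measure at most $\mu(s\ge1)$. On this cube $\beta=\sP^{-1}\one+o(1)$ and $\det\sh=(1+o(1))/\det\sP$. So $\Phi$ is, up to $o(1)$, a sum of functions of the single coordinates, each bounded by $C_L$ on $[1,\infty)$.

Fix all coordinates except $p_a,p_b$. On $[1,2\eta^{-2}]^2$, the density of $\mu$ is within a factor $C_L$ of a nonnegative function
\[
Q'=\sum_{e,e'}c_{ee'}p_a^ep_b^{e'}
\]
with bounded half-integer exponents. Let $(p_a,p_b)\in[\eta^{-1},\eta^{-2}]^2$, and put $v=\eta^2p_ap_b\in[1,\eta^{-2}]$. In logarithmic coordinates, this point lies on the segment from $(\eta^{-2},v)$ to $(v,\eta^{-2})$. The modulus of each term of $Q'$ is largest at an endpoint of the segment. At the first endpoint it is at most a constant times the average of $Q'$ over $[\eta^{-2},2\eta^{-2}]\times[v,2v]$, and similarly at the second. Both boxes lie in $\{s\ge1\}$.

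The square $[\eta^{-1},\eta^{-2}]^2$ has logarithmic area $(\log\eta)^2$, and points with $p_a\vee p_b>\eta^{-2}$ lie in $\{s\ge1\}$. Integrating over the other coordinates completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:loc}]
Fix $\delta\in(0,1)$. Put $d=c_0(\delta\eta)^{1/2}$ with a small absolute constant $c_0$, and take $\eta$ so small that $\eta\le d$. On $\cG_L$, for $|x-x_k|\le d$ and large $N$, we have $y_*\le d\Delta$ and therefore
\[
\E_gp_a=\sum_j\frac{\Delta^2\|E_a\bv_j\|^2}{(\lambda_j-\lambda)^2+\eta^2\Delta^2}\ge\frac{q_a}{9d^2}.
\]
A nonnegative complex Gaussian quadratic form $X$ satisfies $\P(X\le\alpha\E X)\le e\,\E e^{-X/(\alpha\E X)}\le e\alpha$. Hence $q_a\wedge q_b\ge\delta$ implies $\P_g(p_a\wedge p_b\ge\eta^{-1})\ge\frac12$, if $c_0$ is small enough. By \eqref{eq:master} and Lemma \ref{lem:two},
\[
\limsup_{N\to\infty}\P(\cG_L,\ q_a\wedge q_b\ge\delta)\le C_L\delta^{-1/2}\eta^{1/2}(\log\eta)^2 .
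\]
Letting $\eta\to0$ and then $L\to\infty$ shows that $q_a\wedge q_b\to0$ in probability. By Lemma \ref{lem:comp}, the same holds for $H_\Lambda$. Since $\bw_k(a)\le q_a$ and $\sum_a\bw_k(a)=1$, the theorem follows.
\end{proof}

\section{Proof of Proposition \ref{prop:key}}\label{sec:proof}

We first check that $p\in\Omega$ w.h.p. By \eqref{eq:unfold} and \eqref{eq:rigid}, $r\prec\eta^{-2}\le t^{-1/2}$. For the lower bound, put $y=t^{-1/2}\Delta$ and $G'=G(\lambda+\ii y)$. As a quadratic form in $g$, the variable $p_a$ has the same nonzero eigenvalues as $\Delta^2E_aGG^*E_a$, which dominates $\Delta^2E_aG'G'^*E_a$. The last matrix has norm at most $t$. By Lemma \ref{lem:local}, its trace $\Delta^2y^{-1}\im\tr E_aG'$ is at least $ct^{1/2}$ w.h.p. Hence $p_a\ge t$ w.h.p.

In the rest of this section, $K$ is fixed and satisfies the conclusions of Lemma \ref{lem:K}. All estimates are uniform in such $K$ and in $p\in\Omega$. We write $K_a=K_{aa}$ and
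\[
P_a=\frac{p_a}{\Delta^2},\qquad\sigma_a=\frac{tP_a}N,\qquad\varsigma=\frac1{N\rho^2}.
\]
Note that
\begin{equation}\label{eq:sizes}
\sigma_a^{-1}=\frac{\varsigma}{tp_a},\qquad\frac{\|A\|_{\HS}^2}N=\theta^2\varsigma,\qquad\varsigma\le N^{-1/3}\le\rho,\qquad\rho\varsigma\le N^{-2/3},\qquad N\varsigma^3=\ell^{-2}.
\end{equation}

\subsection{Resampling}

Given $W$, the vector $\psi$ has density
\begin{equation}\label{eq:dens}
\pi^{-DN}|\det(K+W-\lambda-\ii\eta\Delta)|^2\exp\big(-\|(K+W-\lambda)\psi\|^2-s\big).
\end{equation}
Let $\bu_a=E_a\psi/\sqrt{P_a}$ and $\bc_a=W\bu_a$, and let $\Pi$ be the projection onto the orthogonal complement of $\bu_1,\dots,\bu_D$. With an independent copy $W'$ of $W$, set $\widetilde W=\Pi W\Pi+W'-\Pi W'\Pi$. The matrices $K+W$ and $K+\widetilde W$ have the same compression to the range of $\Pi$, so their spectra are $D$-close.

To find the law of $(\widetilde W,\psi)$, we fix $\psi$ and integrate \eqref{eq:dens} against the Gaussian measure of $(W,W')$. Under this measure, $\widetilde W$ has the law of $W$ and is independent of the $\bc_a$, and
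\[
W=\Pi\widetilde W\Pi+\sum_a\big(\bc_a\bu_a^*+\bu_a\bc_a^*-(\bu_a^*\bc_a)\bu_a\bu_a^*\big).
\]
Since $W-\widetilde W$ has rank at most $2D$, the factor $|\det|^2$ is a polynomial of bounded degree in $\bu,\bc$ and their conjugates.

Put $\varphi=(K-\lambda)\psi$ and $T_a+\ii j_a=\psi_a^*\varphi_a$. The vector $\sqrt{P_a}\,\bc_a$ has a real Gaussian component along $\bu_a$ and $N-1$ complex Gaussian components orthogonal to it, all of variance $\sigma_a$. The Gaussian average of $\exp(-\sum_a\|\varphi_a+\sqrt{P_a}\bc_a\|^2)$ is therefore
\begin{equation}\label{eq:Z}
Z=\prod_a\frac{(1+\sigma_a)^{1-N}}{\sqrt{1+2\sigma_a}}\exp\Big(-\frac{\|\varphi_a\|^2}{1+\sigma_a}+\frac tN\frac{T_a^2}{(1+\sigma_a)(1+2\sigma_a)}-\frac tN\frac{j_a^2}{1+\sigma_a}\Big).
\end{equation}
Under the tilted law, $\bc_a$ is still Gaussian. Orthogonally to $\bu_a$, its mean is that part of $-\frac{\sigma_a}{1+\sigma_a}\varphi_a/\sqrt{P_a}$, and its variance is $\frac{t/N}{1+\sigma_a}$ per coordinate. The same formulas hold for the real component along $\bu_a$, with $2\sigma_a$ in place of $\sigma_a$. Also $\varphi_a/\sqrt{P_a}=\sum_b\sqrt{p_b/p_a}\,E_a(K-\lambda)\bu_b$.

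Take the tilted mean of $|\det|^2$, and clear its denominators by a bounded power of $\prod_a(1+\sigma_a^{-1})(1+\frac12\sigma_a^{-1})=1+o(1)$. The result is a polynomial $\cP$ in $\bu,\bar\bu$ of degree at most $d_0=d_0(D)$, with coefficients in $\cR$. It is nonnegative on the product $\mathbb S$ of the $D$ unit spheres. Define
\[
\cZ_p[f]=\pi^{-DN}\int Z\,f(\bu)\prod_a\delta\big(\|\psi_a\|^2/P_a-1\big)\dd\psi,
\]
where $p$ is now a parameter, so that $\bu_a=E_a\psi/\sqrt{P_a}$ is linear in $\psi$. We have shown that the density of $(\widetilde W,p)$, with respect to the law of $W$ times $\prod_a\mathrm dp_a/p_a$, is
\begin{equation}\label{eq:joint}
(1+o(1))\,e^{-s}\cZ_p[\cP].
\end{equation}

\begin{lemma}\label{lem:moments}
For every $C_0$ there are an integer $d$, a function $\mathcal W$ and $\mathcal D\in\cR$ with the following properties. For each monomial $f$ of degree at most $d_0$, there is $Q_f\in\cR_d$ such that, on $\Omega$,
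\[
\cZ_p[f]=\mathcal W\big(Q_f\mathcal D^{-d}+O(N^{-C_0})\big).
\]
Moreover, $\mathcal D=(1+o(1))\det\sh$. Both $\mathcal W$ and $\cZ_p[1]$ equal $(1+o(1))\,c_{K,\lambda}(\det\sh)^{-1/2}e^{-\Phi}$, where $c_{K,\lambda}>0$ does not depend on $p$.
\end{lemma}

\begin{proof}[\bf Proof of Proposition \ref{prop:key}]
We have no bound on the size of $\cP$, so we must turn the additive errors of Lemma \ref{lem:moments} into a relative error. Let $\bar\cP=\cZ_p[\cP]/\cZ_p[1]$. We claim that the uniform average of $\cP$ satisfies
\begin{equation}\label{eq:remez}
\operatorname{avg}_{\mathbb S}\cP\le N^C\bar\cP .
\end{equation}
For $\alpha\in\R^D$, let $\mathcal A_\alpha$ be the operator that averages each $\bu_a$ over the points at angle $\alpha_a$ from it. This operator is self-adjoint, and $\log Z$ is $N^C$-Lipschitz on $\mathbb S$. Hence $0\le\cZ_p[\mathcal A_\alpha\cP]\le e\,\cZ_p[\cP]$ for $|\alpha|\le N^{-C}$. But $\cZ_p[\mathcal A_\alpha\cP]$ is a trigonometric polynomial of bounded degree in $\alpha$, so it is at most $N^{C'}\cZ_p[\cP]$ for every $\alpha$. The uniform average is a mixture of the operators $\mathcal A_\alpha$, and \eqref{eq:remez} follows.

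Polynomials of degree at most $d_0$ on $\mathbb S$ form a rotation invariant space of dimension at most $N^C$. Its reproducing kernel gives $\|\cP\|_\infty^2\le N^C\|\cP\|_2^2$, and so $\|\cP\|_\infty\le N^C\|\cP\|_1$. Replace $\cP$ by its expansion in products of homogeneous harmonic polynomials. This linear operation keeps its values on $\mathbb S$ and keeps its coefficients in $\cR$. The coefficients of a homogeneous polynomial of bounded degree are controlled by its maximum on the sphere. So all coefficients of $\cP$ are now at most $N^C\bar\cP$, with $C$ independent of $C_0$.

Apply Lemma \ref{lem:moments} to each monomial of $\cP$, with $C_0$ large. We obtain $Q\in\cR_d$ with $Q\mathcal D^{-d}=(1+o(1))\bar\cP$. Thus $\re Q\ge0$ on $\Omega$, and \eqref{eq:joint} equals
\[
(1+o(1))\,c_{K,\lambda}(\re Q)(\det\sh)^{-d-1/2}e^{-\Phi-s}.
\]
Let $\mu$ be the law of $p$ restricted to the following event: $p\in\Omega$, the matrix $K$ satisfies Lemma \ref{lem:K}, and the spectrum of $K+\widetilde W$ is $D$-close to an element of $\cE$. Integrating the last display over $K$ and $\widetilde W$ shows that $\mu$ is of polynomial type. The last condition is implied by $\cE$ and implies $\cE'$, while the first two hold w.h.p.
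\end{proof}

\subsection{A Gaussian representation}

We now prepare the proof of Lemma \ref{lem:moments}. Let $m_0=m(\lambda_0)$ and $\zeta_0=\lambda_0+tm_0$. We will choose $\zeta=\zeta_0\one+\upsilon$ with a real vector $\upsilon=\tO(\varsigma)$. Write
\[
R=(K-\zeta)^{-1},\qquad R_0=(K-\zeta_0)^{-1},\qquad R^{(a)}=(K_a-\zeta_0)^{-1},\qquad\omega=\re\zeta-\lambda\one,
\]
and
\[
F(\zeta)=\frac1{2t}\sum_a(\zeta_a-\lambda)^2+\frac1N\log\det(K-\zeta).
\]
These resolvents are normal, since $\im\zeta$ is scalar, and they have norm $O(t^{-2})$. The resolvent expansion gives, for $a\ne b$,
\begin{equation}\label{eq:R}
\Big\|R-\bigoplus_aR^{(a)}\Big\|=\tO(N^{-\fc}),\qquad\big\|R_{ab}+R^{(a)}\Lambda_{ab}R^{(b)}\big\|_{\HS}=\tO(N^{-\fc}\|A\|_{\HS}).
\end{equation}

Let $\varrho_t$ be the semicircle law of variance $1-t$, and let $e_0$ be the point of its support nearest to $\zeta_0$. Put $\tilde p_a=p_a(1+\sigma_a^{-1})$ and
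\begin{gather*}
X_a=\sqrt{\frac{t/N}{(1+\sigma_a)(1+2\sigma_a)}}\Big[T_a-\frac Nt(1+2\sigma_a)\omega_a-(e_0-\lambda)\big(\|\psi_a\|^2-P_a\big)\Big],\\
Y_a=\sqrt N\Big(\frac{\|\psi_a\|^2}{P_a}-1\Big),\qquad J_a=\frac{\Delta j_a}{p_1}.
\end{gather*}
Note that $j_a=\im\psi_a^*(\Lambda\psi)_a$ and $\sum_aJ_a=0$. On the set $Y=0$, we have
\[
\|((K-\zeta)\psi)_a\|^2=\|\varphi_a\|^2-2\omega_aT_a-2j_a\im\zeta_0+|\zeta_a-\lambda|^2P_a .
\]
Completing squares in $T_a$ and $j_a$, we find that the $a$-th exponent in \eqref{eq:Z} equals
\begin{equation}\label{eq:square}
-\frac{\|((K-\zeta)\psi)_a\|^2}{1+\sigma_a}-\frac Nt\re(\zeta_a-\lambda)^2+X_a^2-\frac{(p_1J_a+\nu)^2}{\tilde p_a}.
\end{equation}
Let $\E_0$ denote expectation over $\psi=R(1+\sigma)^{1/2}g$, with $g$ standard complex Gaussian. Then, exactly,
\begin{equation}\label{eq:rep}
\cZ_p[f]=N^{D/2}e^{-2N\re F(\zeta)}\prod_a\frac{1+\sigma_a}{\sqrt{1+2\sigma_a}}\ \E_0\Big[f\,\delta(Y)\exp\Big(|X|^2-\sum_a\frac{(p_1J_a+\nu)^2}{\tilde p_a}\Big)\Big].
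\end{equation}

\begin{lemma}\label{lem:center}
One can choose real $\upsilon_a\in\cR$, with $\upsilon=\tO(\varsigma)$, such that up to errors $\tO(N^{-\fc})$,
\[
\E_0X=\E_0Y=0,\qquad p_1\E_0J_a+\nu=\nu p_a\beta_a,\qquad2N\re\big(F(\zeta)-F(\zeta_0)\big)=-u\sum_a\beta_a+\frac{\Psi(\beta)}{\ell^2}.
\]
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:means}
\E_0\|\psi_a\|^2=\sum_b(1+\sigma_b)\|R_{ab}\|_{\HS}^2,\qquad\E_0\,\psi_a^*((K-\zeta)\psi)_a=(1+\sigma_a)\tr E_aR^* .
\end{equation}
Taking the imaginary part of the second identity and using Ward's identity, we get
\[
\E_0j_a=\im\zeta_0\sum_b(\sigma_b-\sigma_a)\|R_{ab}\|_{\HS}^2 .
\]
By \eqref{eq:R} and Lemma \ref{lem:K}(c), $\|R_{ab}\|_{\HS}^2=t^{-2}\|\Lambda_{ab}\|_{\HS}^2+\tO(N^{-\fc}\|A\|_{\HS}^2)$ for $a\ne b$. Hence $p_1\E_0J=-\nu\sL p+\tO(N^{-\fc})$, which is the claim for $J$. The real part of the same identity gives
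\begin{equation}\label{eq:EX}
\E_0X_a=\tO\big(|\E_0Y_a|+\sqrt N|\partial_aF(\zeta)|\big).
\end{equation}
By Lemma \ref{lem:K}(b), $\partial_aF(\zeta_0)=(\lambda_0-\lambda)/t+\tO(N^{-1})$. Define
\[
\tilde\beta_a=\frac1{\sigma_a}+\frac tN\sum_b\|(R_0)_{ab}\|_{\HS}^2\Big(\frac{p_b}{p_a}-1\Big)\in\cR,\qquad\text{so that}\qquad\tilde\beta_a=\frac\varsigma t\big(\beta_a+\tO(N^{-\fc})\big).
\]
For $a\ne b$ we have $\|(R-R_0)_{ab}\|_{\HS}=\tO(\varsigma\|A\|_{\HS})$. The first identity in \eqref{eq:means} therefore becomes
\begin{equation}\label{eq:EY}
\frac{\E_0\|\psi_a\|^2}{P_a}=\frac tN\tr E_aRR^*+\tilde\beta_a+\tO(\varsigma^2).
\end{equation}

\emph{Case 1: $\rho>N^{-1/5}$.} Take $\upsilon=0$. Here $u=0$, $\ell\ge N^{2/5}$ and $\sqrt N\varsigma\le N^{-1/10}$. All claims follow from \eqref{eq:EX}, \eqref{eq:EY} and Lemma \ref{lem:K}(b).

\emph{Case 2: $\rho\le N^{-1/5}$.} Now $\zeta_0=2-t+O(N^{-\fc})$, and $R_0$ and $R^{(a)}$ are Hermitian up to $\tO(\rho)$. The Stieltjes transform of $\varrho_t$ has inverse $w\mapsto-w^{-1}-(1-t)w$, so its second derivative at $2-t$ is $-2t^{-3}$. By \eqref{eq:R} and Lemma \ref{lem:K}(a),
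\[
\varkappa_a:=-\frac{2t}N\re\tr E_aR_0^3=\frac2{t^2}+\tO(N^{-\fc}).
\]
Take $\upsilon_a=\tilde\beta_a/\varkappa_a=\frac12t\varsigma(\beta_a+\tO(N^{-\fc}))$.

A trace of resolvents and block projections that involves two different blocks contains two off-diagonal factors. It is therefore $\tO(\|A\|_{\HS}^2)=\tO(N\varsigma)$. Expanding in $\upsilon$, we obtain
\[
\frac tN\tr E_aRR^*=1-\varkappa_a\upsilon_a+\tO(N^{-1}+\rho\varsigma+\varsigma^2)=1-\tilde\beta_a+\tO(N^{-2/3}).
\]
Thus $\E_0Y=\tO(N^{-1/6})$.

At $\zeta_0$ we have $\partial_a\partial_bF=t^{-1}\delta_{ab}-N^{-1}\tr E_aR_0E_bR_0$. By Lemma \ref{lem:K}(b), the row sums of this matrix are $\tO(\rho)$. Their real parts are $\tO(\rho^2)$, because $R_0R_0^*-\re R_0^2=2(\im R_0)^2$. By \eqref{eq:R} and Lemma \ref{lem:K}(c), the off-diagonal entries are $t^{-2}\varsigma(\sL_{ab}+\tO(N^{-\fc}))$. In particular $\nabla F(\zeta)=\tO(N^{-2/3})$, and \eqref{eq:EX} gives $\E_0X=\tO(N^{-1/6})$.

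Finally, $\partial_a^3F=2t^{-3}+\tO(N^{-\fc})$, the mixed third derivatives are $\tO(\varsigma)$, and the fourth derivatives are $\tO(1)$. Since $N\rho^2\varsigma^2$ and $N\varsigma^4$ are at most $\varsigma$, Taylor's formula gives
\[
2N\re\big(F(\zeta)-F(\zeta_0)\big)=\frac{2N(\lambda_0-\lambda)}t\sum_a\upsilon_a+\frac{N\varsigma}{t^2}\upsilon^\top\sL\upsilon+\frac{2N}{3t^3}\sum_a\upsilon_a^3+\tO(N^{-\fc}).
\]
Substitute the value of $\upsilon$, and use $N\varsigma^3=\ell^{-2}$ and $N\varsigma(\lambda-\lambda_0)=u$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:moments}}

Insert into \eqref{eq:rep} the formulas
\begin{gather*}
e^{X_a^2}=\frac1{\sqrt\pi}\int e^{-\sx_a^2+2\sx_aX_a}\dd\sx_a,\qquad\delta(Y_a)=\frac1\pi\int e^{2\ii\sy_aY_a}\dd\sy_a,\\
e^{-(p_1J_a+\nu)^2/\tilde p_a}=\frac{\sqrt{\tilde p_a}}{p_1\sqrt\pi}\int e^{-\tilde p_a\phi_a^2/p_1^2+2\ii\phi_a(J_a+\nu/p_1)}\dd\phi_a .
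\end{gather*}
The variables $\sx,\sy$ are real, and we integrate $\phi_a$ along the line $\im\phi_a=\nu p_1/p_a$. Write $\vartheta=(\sx,\sy,\phi)$. The expected main term is at least $\exp(-2N\re F(\zeta)-t^{-C})$.

\medskip\noindent\emph{Step 1: large $\sx$.} Consider the region $|\sx|\ge N^{1/2-\fc/10}$, using only the first of the three formulas. The integrand is $Zfe^{-|\sx-X|^2}$ on the set $Y=0$. Define $\omega'\in\R^D$ by
\[
\sx_a=\Big(\frac Nt\,\frac{1+2\sigma_a}{1+\sigma_a}\Big)^{1/2}(\omega_a'-\omega_a).
\]
Then $X-\sx$ is the statistic $X$ formed with $\omega'$ in place of $\omega$. Identity \eqref{eq:square} also holds for the real vector $\lambda\one+\omega'$ in place of $\zeta$, with $\nu$ replaced by $0$. Hence the exponent of our integrand is at most
\[
-\frac Nt\sum_a\Big(\|(K_a-\lambda-\omega_a')\bu_a\|^2+\omega_a'^2\Big)+\tO(N^{1-\fc})\langle\omega'\rangle^2 .
\]
For any $\zeta'$ with real part $\lambda+\omega_a'$, the $a$-th summand equals $\|(K_a-\zeta')\bu_a\|^2+\re(\zeta'-\lambda)^2$. By radial monotonicity, $\int\delta(\|\bu\|^2-1)e^{-\bu^*B\bu}\dd\bu\le N\pi^N/\det B$ for $B>0$. So the integral over $\psi_a$, with its prefactor, is at most
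\[
N^C\exp\Big(-\frac Nt\re(\zeta'-\lambda)^2\Big)|\det(K_a-\zeta')|^{-2}.
\]

Choose $\zeta'$ on the curve $\zeta_{\rm sc}(E)=E+tm_{\rm sc}(E)$, $E\in\R$. This is possible because $\re\zeta_{\rm sc}$ is an increasing bijection of $\R$. By Lemma \ref{lem:K}(a), the last display equals $\exp(-2N\re F_{\rm sc}(\zeta')+\tO(N^{1-\fc}))$, where
\[
F_{\rm sc}(\zeta')=\frac{(\zeta'-\lambda)^2}{2t}+\int\log(v-\zeta')\varrho_t(\mathrm dv),\qquad F_{\rm sc}'(\zeta_{\rm sc}(E))=\frac{E-\lambda}t .
\]
This derivative is real, and $|\zeta_{\rm sc}(E)-\zeta_{\rm sc}(\lambda)|\le C(|E-\lambda|+|E-\lambda|^{1/2})$. Integrating along the curve, with $\alpha=|\re(\zeta'-\zeta_{\rm sc}(\lambda))|$, gives
\[
\re F_{\rm sc}(\zeta')-\re F_{\rm sc}(\zeta_{\rm sc}(\lambda))\ge c\min(\alpha^2,\alpha^3).
\]
Moreover, $\zeta_a=\zeta_{\rm sc}(\lambda)+O(N^{-\fc})$ and $\re F(\zeta)=D\re F_{\rm sc}(\zeta_{\rm sc}(\lambda))+\tO(N^{-\fc})$. In our region $|\omega'-\omega|\ge c\sqrt t\,N^{-\fc/10}$. Its contribution to $\cZ_p[f]$ is therefore at most $\exp(-2N\re F(\zeta)-N^{1-\fc/2})$, which is negligible.

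\medskip\noindent\emph{Step 2: covariances.} Each of $X_a,Y_a,J_a$ has the form $g^*Bg+\text{const}$, with $B$ Hermitian, $\|B\|=\tO(N^{-\fc})$ and $\|B\|_{\HS}=\tO(1)$. For $J_a$ these bounds read $\|B\|=\tO(\|A\|)$ and $\|B\|_{\HS}=\tO(\theta)$. The covariance of two such forms is $\tr BB'$. By \eqref{eq:R}, we may compute it with $\bigoplus_aR^{(a)}$ in place of $R$, and with $\Lambda$ dropped from $X$, at a cost $\tO(N^{-\fc})$.

Up to this error, the $D$ pairs $(X_a,Y_a)$ and the vector $J$ are mutually uncorrelated, and the covariance of $(X_a,Y_a)$ does not depend on $p$. By Lemma \ref{lem:K}, again up to $\tO(N^{-\fc})$,
\[
2\operatorname{Var}X_a=t\int\frac{(v-e_0)^2}{|v-\zeta_0|^4}\varrho_t(\mathrm dv),\qquad\operatorname{Var}Y_a=t^2\int\frac{\varrho_t(\mathrm dv)}{|v-\zeta_0|^4},\qquad2\operatorname{Cov}J=\frac{\sL_p}{p_1^2}.
\]
We have $t\int|v-\zeta_0|^{-2}\varrho_t(\mathrm dv)=1+\tO(N^{-\fc})$, and $(v-e_0)^2\le|v-\zeta_0|^2-ct^4$ on the support. Hence
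\begin{equation}\label{eq:margin}
2\operatorname{Var}X_a\le1-ct^4,\qquad\operatorname{Var}Y_a\ge\tfrac12 .
\end{equation}

\medskip\noindent\emph{Step 3: the remaining tails.} Let $|\sx|\le N^{1/2-\fc/10}$, and let $B_\vartheta$ be the matrix of the quadratic form $V=2\sx\cdot X+2\ii\sy\cdot Y+2\ii\phi\cdot J$. Its Hermitian part has norm $\tO(N^{-\fc/10})$. Gaussian integration gives
\begin{equation}\label{eq:wick}
\E_0[fe^V]=e^{\E_0V-\tr B_\vartheta}\det(1-B_\vartheta)^{-1}\,w_f(\vartheta),
\end{equation}
where $w_f$ is the Wick sum for $f$ with covariance $(1-B_\vartheta)^{-1}$. In particular $|w_f|\le N^C$.

As a quadratic form in $\psi$, the statistic $J$ has no diagonal blocks, whereas the $a$-th diagonal block of $\sy\cdot Y$ is the scalar $\sqrt N\sy_a/P_a$. So $\im B_\vartheta$ has at least $N$ singular values above $ct^3|\sy|/\sqrt N$, whatever $\phi$ is. Hence
\[
|\det(1-B_\vartheta)|\ge\det(1-\re B_\vartheta)\big(1+ct^6|\sy|^2/N\big)^{N/2}.
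\]
Expand $\log\det(1-\re B_\vartheta)$ to second order and use \eqref{eq:margin}. The full integrand in $\vartheta$ is then bounded by
\[
\exp\big(t^{-C}-ct^4|\sx|^2-t^3|\re\phi|^2\big)\big(1+ct^6|\sy|^2/N\big)^{-N/2}.
\]
This justifies the Fourier inversion. It also lets us restrict the integral to $|\vartheta|\le t^{-C'}$, with $C'$ depending only on $D$, at a relative cost smaller than any power of $N^{-1}$.

\medskip\noindent\emph{Step 4: expansion to all orders.} Call a function of $p$ \emph{tame} if, for every $C$, it lies within $N^{-C}$ of an element of $\cR$ on $\Omega$. Tameness is preserved by sums and products of polynomially bounded functions, and by convergent power series in a matrix of norm $\tO(N^{-\fc})$. Since $\upsilon_a$ and $\sigma_a^{-1}$ belong to $\cR$ and are $\tO(\varsigma)$, the following are tame: the means and matrices of $X,Y,J$, and the linear maps $g\mapsto\bu_a$.

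For $|\vartheta|\le t^{-C'}$, we have $\|B_\vartheta\|=\tO(N^{-\fc})$ and $\|B_\vartheta\|_{\HS}=\tO(1)$. By \eqref{eq:wick}, the integrand is
\begin{equation}\label{eq:laplace}
\exp\big(-\vartheta^\top\mathcal H\vartheta+2l^\top\vartheta\big)\,\mathcal V_f(\vartheta),\qquad\mathcal V_f=w_f\exp\Big(\sum_{n\ge3}\frac{\tr B_\vartheta^n}n\Big).
\end{equation}
The sum over $n$ is $\tO(N^{-\fc})$. By Step 2, Lemma \ref{lem:center} and \eqref{eq:ids},
\begin{equation}\label{eq:H}
\mathcal H=\mathcal H_0\oplus\frac{\sP\sh\sP}{p_1^2}+\tO(N^{-\fc}),\qquad l=\Big(0,0,\frac{\ii\nu\sP\beta}{p_1}\Big)+\tO(N^{-\fc}).
\end{equation}
Here $\mathcal H_0$ acts on $(\sx,\sy)$ and does not depend on $p$. It has positive determinant, and $\re\mathcal H_0\ge ct^4$. Since $\sh\one=\beta$, our contour passes through the critical point of the leading quadratic form. On the contour, the exponent in \eqref{eq:laplace} thus has real part at most $1-\nu^2\sum_a\beta_a-ct^4|\re\vartheta|^2$.

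Because $\sum_aJ_a=0$, the form $V$ depends only on $\vartheta'=(\sx,\sy,(\phi_a-\phi_D)_{a<D})$. We use the coordinates $(\vartheta',\phi_D)$. The row of $\mathcal H$ and the entry of $l$ that belong to $\phi_D$ come only from the explicit terms $\tilde p_a/p_1^2$ and $\nu/p_1$. They therefore lie in $\cR_1$.

Replace the other entries of $\mathcal H$ and $l$ by elements of $\cR$, and replace $\mathcal V_f$ by a polynomial in $\vartheta'$ with coefficients in $\cR$, with errors $N^{-C}$ for a large $C$. Let $d$ bound the degrees of these polynomials. Then extend the integral back to the whole contour. By the bound on the exponent, these changes cost at most $N^{-C_0}$ times the Gaussian integral
\begin{equation}\label{eq:gauss}
\pi^{3D/2}(\det\mathcal H)^{-1/2}e^{l^\top\mathcal H^{-1}l}=(1+o(1))\,\pi^{3D/2}(\det\mathcal H_0\det\sh)^{-1/2}\prod_a\frac{p_1}{p_a}\ e^{-\nu^2\sum_a\beta_a}.
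\end{equation}

By Wick's formula, the new integral equals \eqref{eq:gauss} times a polynomial of degree at most $d$ in the $\vartheta'$-entries of $\mathcal H^{-1}$ and $\mathcal H^{-1}l$, with coefficients in $\cR$. By Cramer's rule, each such entry is a determinant divided by $\det\mathcal H$. Both determinants contain the row of $\phi_D$, so both lie in $\cR_1$. Our polynomial therefore equals $Q_f\mathcal D^{-d}$, where $Q_f\in\cR_d$ and
\[
\mathcal D=\frac{\det\mathcal H}{\det\mathcal H_0}\prod_a\frac{p_1^2}{p_a^2}=(1+o(1))\det\sh .
\]

Let $\mathcal W$ be the product of \eqref{eq:gauss} and all prefactors. Up to $1+o(1)$ and a factor independent of $p$, the prefactors multiply to $e^{-2N\re F(\zeta)}\prod_a(p_a/p_1)$. Lemma \ref{lem:center} and $\kappa=\nu^2-u$ now give the stated formula for $\mathcal W$. Since $\mathcal V_1=1+\tO(N^{-\fc})$, the same formula holds for $\cZ_p[1]$.\qed

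\appendix
\section{Auxiliary estimates}\label{app}

\subsection{Some deterministic estimates}

\begin{lemma}\label{lem:pot}
The function $\Phi$ in \eqref{eq:Phi} has the following properties.
\begin{enumerate}[(i)]
\item $\Phi\ge cU-C(1+u^{3/2})$.
\item $\Phi\le C$ on the box \eqref{eq:box}.
\item Let $u\ge25D^2$ and $\Phi_*=-\frac43Du^{3/2}$. Then $\Phi\ge\Phi_*+c(U+u^{3/2})$ for $r\ge1/5$, while $\Phi\le\Phi_*+C$ on the box
\[
|2\sqrt u\,p_1-1|\le u^{-2},\qquad\max_a\big|\sqrt{p_a/p_1}-1\big|\le u^{-2}(1+\Theta)^{-1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The Hessian of $\Psi$ is $\sh/2$, so $\Psi$ is convex on the convex set $\{\beta:\sh>0\}$. Let $\bar\beta=D^{-1}\sum_a\beta_a>0$. The gradient of $\Psi$ at $\bar\beta\one$ is parallel to $\one$, and hence $\Psi(\beta)\ge D\bar\beta^3/12$.

Project the identity $(\sL+\bar\beta)p=\one-\diag(\beta-\bar\beta\one)p$ onto $\one^\perp$. This gives $\theta^2|\hat p-D^{-1}\one|\le C|\beta-\bar\beta\one|$. Therefore
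\[
\Psi=\tfrac1{12}\beta^\top\sh\beta+\tfrac16\beta^\top\sL\beta\ge c\theta^6|\hat p-D^{-1}\one|^2 .
\]
By \eqref{eq:ids}, also $\bar\beta\ge c\theta^2|\hat p-D^{-1}\one|^2$. Thus $U\le C(1+\bar\beta+\ell^{-2}\Psi)$. If $\ell\ge2$, then $\kappa\ge c$ and (i) follows. If $\ell\le2$, use $\kappa\ge-u$ and $\frac12\ell^{-2}\Psi\ge(u+1)D\bar\beta-C(1+u)^{3/2}$.

(ii) On the box, \eqref{eq:beta} and \eqref{eq:ids} give $\bar\beta\le C$ and $|\beta-\bar\beta\one|\le C(1+\theta^2)/(1+\Theta)$. Since $2\theta^2\le\Theta\sqrt\ell$ and $\theta(1+\theta^2)\le\ell\Theta$, both terms of $\Psi$ are $O(\ell^2)$. Also $\kappa\le C$.

(iii) Here $\ell=1$ and $\kappa=-u$. The convex function $\Phi$ of $\beta$ attains its minimum $\Phi_*$ at $\beta_*=2\sqrt u\,\one$. If $\min_a\beta_a>0$, then $r=\one^\top\sh^{-1}\one\le D/\min_a\beta_a$. So $r\ge1/5$ forces $\min_a\beta_a\le5D\le\sqrt u$. On the cube $\|\beta-\beta_*\|_\infty\le\sqrt u$, the Hessian is at least $\sqrt u/2$. By convexity, $\Phi-\Phi_*\ge u^{3/2}/4$ for $r\ge1/5$. A convex combination of this bound and (i) gives the first claim.

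On the box, $\beta'=\beta-\beta_*$ satisfies $|\beta'|\le Cu^{-3/2}$ and $\beta'^\top\sL\beta'\le C$. The second claim follows from
\[
\Phi-\Phi_*=\tfrac14\beta'^\top(\sL+2\sqrt u)\beta'+\tfrac1{12}\sum_a\beta_a'^3 .\qedhere
\]
\end{proof}

\subsection{Resolvent estimates for $K$}

We use the notation of Section \ref{sec:proof}. We have $\zeta_{\rm sc}(E)=\sqrt{1-t}\,(w+w^{-1})$ with $w=-\sqrt{1-t}\,m_{\rm sc}(E)$, and $|w|\le\sqrt{1-t}$. So the curve $\zeta_{\rm sc}$ stays at distance at least $ct^2$ from the support of $\varrho_t$. The same holds for $\zeta_0$, since $\zeta_0=\zeta_{\rm sc}(\lambda)+O(N^{-\fc})$ by Lemma \ref{lem:local}.

\begin{lemma}\label{lem:K}
For each admissible $\lambda$, the following hold w.h.p.
\begin{enumerate}[(a)]
\item The spectrum of $K$ lies within $N^{-\fc}$ of the support of $\varrho_t$. Each eigenvalue of $K_a$ lies within $N^{-\fc}$ of the corresponding quantile of $\varrho_t$.
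\item $N^{-1}\tr E_aR_0=m_0+\tO(N^{-1})$ and $tN^{-1}\tr E_aR_0R_0^*=1+\tO(N^{-1})$.
\item $\|R^{(a)}\Lambda_{ab}R^{(b)}\|_{\HS}^2=t^{-2}\|\Lambda_{ab}\|_{\HS}^2\,(1+\tO(N^{-\fc}))$ for $a\ne b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{lem:local} applies to $K/\sqrt{1-t}$. The same local laws and rigidity estimate hold for each Wigner matrix $K_a/\sqrt{1-t}$ \cite{EYY,KYiso}. This gives (a).

Let $m_K$ solve $m_K(z)=(DN)^{-1}\tr(\Lambda-z-(1-t)m_K(z))^{-1}$ with $\im m_K>0$. By uniqueness, $m_K(z+tm(z))=m(z)$. Hence $m_K(\zeta_0)=m_0$ and $\im m_K(\zeta_0)/\im\zeta_0=1/t$. When $\zeta_0$ is real, such quotients are read as derivatives, by continuity.

The function $f(z)=N^{-1}\tr E_a(K-z)^{-1}-m_K(z)$ is holomorphic and $O(t^{-2})$ on a disc of radius $ct^2$ about $\zeta_0$. It is real on the real axis. By the local law, $|f(z)|\le t^{-3}(N|\im z|)^{-1}$ on this disc. Since $\log|f|$ is subharmonic, $f=\tO(N^{-1})$ on the disc of half the radius. Cauchy's estimate then gives $\im f(\zeta_0)/\im\zeta_0=\tO(N^{-1})$. With Ward's identity, this proves (b).

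The same argument, applied to the isotropic law for $K_a$, gives for each deterministic unit vector $\bv$
\[
\|R^{(a)}\bv\|^2=\int\frac{\varrho_t(\mathrm dv)}{|v-\zeta_0|^2}+\tO(N^{-1/2})=\frac1t+\tO(N^{-\fc}).
\]
The last equality follows from (a), (b) and \eqref{eq:R}. Condition on $K_b$ and apply this estimate to the columns of $\Lambda_{ab}R^{(b)}$. Then apply it for $R^{(b)}$ to the columns of $\Lambda_{ab}^*$. This proves (c).
\end{proof}

\subsection{Proof of Lemma \ref{lem:comp}}\label{app:comp}

This is the four moment argument \cite{TV,KY}, with $\lambda_k$ regularized in the manner of \cite{LLM}. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Put $y'=\eta_*^6y_*$ and $E_{1,2}=\gamma_k\mp\eta_*^{-1}N^{-2/3}k^{-1/3}$. For a Hermitian matrix $\mathsf M$, define
\[
\mathcal N(E)=\tr\chi\Big(\frac{\mathsf M-E}{y'}\Big),\qquad\hat\lambda=E_1+\int_{E_1}^{E_2}\chi\big(\mathcal N(E)-k+1\big)\dd E,
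\]
and $q_a(E)=y_*\im\tr E_a(\mathsf M-E-\ii y_*)^{-1}$. The integrand equals $1$ for $E\le\lambda_k-y'$ and $0$ for $E\ge\lambda_k$. By rigidity, $|\hat\lambda-\lambda_k|\le y'$ w.h.p.\ in both models. Since $|q_a'(E)|\le q_a(E)/y_*$ and $q_a\prec1$, we have $|q(\hat\lambda)-q|\prec\eta_*^6$. It therefore suffices to compare the expectations of $f(q(\hat\lambda))$.

Replace the $O(N^2)$ independent entries one at a time. Lemma \ref{lem:local} gives $\max_{ij}|G_{ij}(E+\ii y)|\prec1$ for $y\ge N^{-1+\e}$, for each intermediate matrix. By a resolvent expansion, this persists when one entry is multiplied by any number in $[0,1]$. Ward's identity gives $|\partial_yG_{ij}|\le y^{-1}\max_l|G_{ll}|$. Hence, for all $y>0$,
\begin{equation}\label{eq:entries}
\max_{ij}|G_{ij}(E+\ii y)|\prec1+(Ny)^{-1}.
\end{equation}

Let $\partial$ be a derivative in the real or imaginary part of one entry. Note that $Ny'\ge c\eta_*^{10}$. By \eqref{eq:entries} and Ward's identity, $y_*^i\,\partial_E^i\partial^jq_a(E)\prec\eta_*^{-C}$ for $1\le i+j\le5$ and $E\in[E_1,E_2]$. For $j=0$ we also use that $q_a(E)\prec1$, which follows from rigidity and interlacing.

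Next, $\partial\mathcal N(E)$ is a combination of two entries of $y'^{-1}\chi'((\mathsf M-E)/y')$. Apply the Helffer--Sj\"ostrand formula with an almost analytic extension of order six, supported in a box of side $O(y')$. With \eqref{eq:entries}, it gives $\partial^j\mathcal N(E)\prec\eta_*^{-C}$ for $1\le j\le5$. Thus $\partial^j\hat\lambda\prec\eta_*^{-C}y_*$.

By the chain rule, the first five derivatives of $f(q(\hat\lambda))$ are $\prec\eta_*^{-C}$, with an absolute constant $C$. They also satisfy deterministic polynomial bounds. A Taylor expansion in each entry, with the moment matching stated after \eqref{eq:div}, bounds the total change of the expectation by
\[
CN^2\big(tN^{-2}+N^{-5/2}\big)\eta_*^{-C-1}.
\]
This is $o(1)$ by the choice of $\e_*$.\qed

\end{document}
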